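# The resource λ-calculus has no fully abstract relational model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuvart proved that the relational model $\mathcal M_\infty$ is not fully abstract for the resource λ-calculus. We prove that no relational model is. More generally, no model whose order is distributive is fully abstract, however it interprets recursion. If recursion is interpreted by least fixed points, then a fully abstract model is not a continuous domain and has no compact element other than its least element. We also construct a fully abstract least-fixed-point model, and show that the assumption on fixed points cannot be removed.

## 1. Introduction

### Previous results

The model $\mathcal M_\infty$ of Bucciarelli, Ehrhard and Manzonetto [7] is fully abstract for three calculi close to the resource λ-calculus:

- the pure λ-calculus [9];
- the promotion-free resource calculus [6];
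- the resource calculus with tests [5, 6].

Bucciarelli, Carraro, Ehrhard and Manzonetto conjectured that it is fully abstract for the resource calculus itself. Breuvart [2, 3] refuted this. His argument in [2] applies to every model that is fully abstract for the calculus with tests, but all such models have the same theory as $\mathcal M_\infty$.

To my knowledge this is the strongest negative result so far. It leaves open whether a different model would work. There are many candidates: for the pure λ-calculus, different relational graph models have different theories, and the fully abstract ones were characterised by Breuvart, Manzonetto and Ruoppolo [4].

### New results

Write $\equiv$ for observational equivalence, $MN$ for ordinary application and $M[N]$ for linear application. These are recalled in §2. Let $I,K,S$ be the usual combinators and let $\Theta$ be Turing's fixed-point combinator.

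We use a deliberately weak notion of model. It assumes nothing about how sums or linear arguments are interpreted.

**Definition.** A *model* is a set $D$ with a binary operation $\cdot$ and a map $M\mapsto[\![M]\!]$ from closed resource terms to $D$, such that for all closed $M,N$ and all $x,y,z\in D$,
$$[\![MN]\!]=[\![M]\!]\cdot[\![N]\!],\qquad [\![K]\!]\cdot x\cdot y=x,\qquad [\![S]\!]\cdot x\cdot y\cdot z=x\cdot z\cdot(y\cdot z).$$
A model is:

- *nontrivial* if $D$ has more than one element;
- *ordered* if $D$ is a poset with least element $[\![0]\!]$ and $\cdot$ is monotone;
- a *least-fixed-point model* if it is ordered, $D$ is directed-complete, $\cdot$ is Scott-continuous, and $[\![\Theta]\!]\cdot d$ is the least fixed point of $x\mapsto d\cdot x$ for every $d$;
- *fully abstract* if $[\![M]\!]=[\![N]\!]\iff M\equiv N$ for all closed $M,N$.

A join-semilattice is *distributive* if $x\le y\vee z$ implies $x=y'\vee z'$ for some $y'\le y$ and $z'\le z$. For lattices this is ordinary distributivity. A complete lattice is *meet-continuous* if binary meets distribute over directed joins. Every continuous lattice, and hence every algebraic lattice, is meet-continuous.

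Our results rest on the term
$$T=\Theta\,\Big(\lambda t.\ \big(\lambda xw.\,w[\,x[\,]\,]\big)+\big(\lambda xy.\,t[\,xy\,]\big)\Big).$$

**Theorem 1.** We have $I+T\equiv T$. Let $D$ be a nontrivial ordered model satisfying

> **(H)** $[\![I+T]\!]=[\![T]\!]$, and $[\![M]\!]=[\![N]\!]$ whenever the closed terms $M,N$ are equal in $\mathcal M_\infty$.

Every fully abstract ordered model is of this kind. Then $D$ has binary joins, and

**(a)** $D$ is not distributive.

If moreover $D$ is a least-fixed-point model, then it is a complete lattice, and

**(b)** $D$ is not meet-continuous;

**(c)** the only compact element of $D$ is its least element.

**Corollary.** No relational model of the resource λ-calculus is fully abstract. Neither is any least-fixed-point model on an algebraic or continuous domain.

*Proof.* A relational model, that is, a linear reflexive object $U$ of MRel [10], interprets closed terms in the powerset of $U$. The laws for $K$ and $S$ hold there, as they do for the points of any reflexive object [1, §5.5]. Application is monotone, and $[\![0]\!]=\emptyset$. Since a powerset is distributive, (a) applies. The second statement follows from (b). ∎

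The first argument needs no extensionality, well-foundedness, effectivity or Taylor formula. It therefore also covers, for example, the relational models with infinite multiplicities of [8].

The next theorem shows that (b) and (c) are not vacuous, and that both fail without the assumption on $\Theta$.

**Theorem 2.**

1. There is a fully abstract least-fixed-point model.
2. There is a fully abstract ordered model that is an algebraic lattice with Scott-continuous application.

The term $T$ is a variant of Breuvart's counterexample, and the idea that a context sees only finitely many arguments is his. The change is the empty bag in $x[\,]$. It makes every finite approximation of $T$ nilpotent and *definably disjoint* from the identity. These two facts can be expressed by equations, so they transfer to arbitrary models.

## 2. Preliminaries

### The calculus

We use the syntax of [2]:
$$M,N::=x\mid\lambda x.M\mid MB\mid M+N\mid 0,\qquad B::=[N_1,\dots,N_k;N^!].$$
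In a bag $B$, the $N_i$ are linear and $N$ is reusable. Sums distribute over all positions that are not under a $!$. The reduction rule is
$$(\lambda x.M)[N_1,\dots,N_k;N^!]\to M\langle N_1/x\rangle\cdots\langle N_k/x\rangle\{N/x\},$$
where $\langle\cdot\rangle$ is linear substitution and $\{\cdot\}$ is ordinary substitution.

We abbreviate $M[\,;N^!]$ to $MN$, and $M[N_1,\dots,N_k;0^!]$ to $M[N_1,\dots,N_k]$, including when $k=0$. We write $M^m0$ for $M(M(\cdots(M0)))$ with $m$ copies of $M$.

An *outer normal form* is a term $\lambda\vec x.\,yB_1\cdots B_n$ in which every linear argument is again an outer normal form. A term *converges* if outer-head reduction takes it to a sum with such a summand. We write $M\sqsubseteq N$ if, for every context $C$, convergence of $C(M)$ implies convergence of $C(N)$. The associated equivalence is $\equiv$.

### The model $\mathcal M_\infty$ as a type system

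The set $W$ of *types* is defined inductively. A type is a sequence $\alpha=(\alpha_0,\alpha_1,\dots)$ of finite multisets of types, all but finitely many of which are empty. Prefixing a multiset $a$ to $\alpha$ gives the type $a::\alpha$. Every type is uniquely of this form.

An environment $\Gamma$ assigns to each variable a finite multiset of types, which is empty for all but finitely many variables. Environments are added pointwise. The typing rules are
$$\frac{}{x:[\alpha]\vdash x:\alpha}\qquad
\frac{\Gamma,x:a\vdash M:\alpha}{\Gamma\vdash\lambda x.M:a::\alpha}\qquad
\frac{\Gamma\vdash M_i:\alpha}{\Gamma\vdash M_1+M_2:\alpha}$$
and, for $r\ge k$,
$$\frac{\Gamma_0\vdash M:[\beta_1,\dots,\beta_r]::\alpha\qquad\Gamma_i\vdash N_i:\beta_i\ \ (1\le i\le k)\qquad\Gamma_i\vdash N:\beta_i\ \ (k<i\le r)}{\Gamma_0+\dots+\Gamma_r\vdash M[N_1,\dots,N_k;N^!]:\alpha}.$$

A *typing* of $M$ is a pair $(\Gamma,\alpha)$ with $\Gamma\vdash M:\alpha$. We write $M\doteq N$ if $M$ and $N$ have the same typings. This is equality in $\mathcal M_\infty$. For closed $M$, we write $|M|$ for its set of types.

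The following is immediate from the rules.

**(F0)** The typings of a term depend monotonically on the typings of its subterms. For closed $M$, we have $\Gamma\vdash L\{M/x\}:\alpha$ iff $\Gamma,x:a\vdash L:\alpha$ for some multiset $a$ of elements of $|M|$.

An *approximant* is a term generated by the grammar
$$s::=\lambda\vec z.\,y\,[s,\dots,s]\cdots[s,\dots,s].$$
We use four standard facts about $\mathcal M_\infty$.

**(F1) Soundness** [6, 10]. Typings are invariant under reduction and under the laws for sums.

**(F2) Adequacy** [11, 3]. A term converges iff it is typable.

**(F3) Taylor approximation** [6, 10]. Every typing of $M$ is a typing of some approximant all of whose typings are typings of $M$. This combines the Taylor formula with normalisation of the promotion-free calculus.

**(F4) Fixed points.** We have $|\Theta|=\bigcup_m|\lambda f.f^m0|$, by the approximation theorem for pure λ-terms [9, 4]. Hence $|\Theta M|=\bigcup_m|M^m0|$ for closed $M$.

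By (F0) and (F2), inclusion of typings implies $\sqsubseteq$. In particular, $\doteq$ implies $\equiv$.

The following context lemma is known and is used in [2, 3]. We include a proof.

**Lemma 3.** Let $M,N$ be closed. Suppose that for all bags $B_1,\dots,B_k$, possibly open and with $k\ge0$, typability of $MB_1\cdots B_k$ implies typability of $NB_1\cdots B_k$. Then $M\sqsubseteq N$.

*Proof.* We claim that for every approximant $s$, if $s\{M/x\}$ is typable then so is $s\{N/x\}$.

Let $d$ be the number of free occurrences of $x$ in $s$. All of them are linear, so every typing of $s$ gives $x$ a multiset of exactly $d$ elements. We use lexicographic induction on $d$ and the size of $s$. Write $s=\lambda\vec z.\,y\,b_1\cdots b_k$.

*Case $y\ne x$.* A variable applied to bags of linear arguments is typable iff all those arguments are typable, because the variable can be given any type. Apply the induction hypothesis to the arguments.

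*Case $y=x$.* Put $L=Nb_1\cdots b_k$. The hypothesis of the lemma, applied to the bags $b_i\{M/x\}$, shows that $L\{M/x\}$ is typable. By (F0), $L$ has a typing that gives $x$ a multiset of elements of $|M|$. Since $N$ is closed, this multiset has $d-1$ elements.

Take an approximant $s'$ for this typing by (F3). It has $d-1$ free occurrences of $x$, and $s'\{M/x\}$ is typable. By induction $s'\{N/x\}$ is typable. All typings of $s'$ are typings of $L$, so $L\{N/x\}$ is typable by (F0). Hence so is $s\{N/x\}=\lambda\vec z.L\{N/x\}$. This proves the claim.

Now let $C(M)$ be typable, and let $x$ be fresh. By (F0) and (F3), there is an approximant $s$ whose typings are typings of $C(x)$ and for which $s\{M/x\}$ is typable. By the claim and (F0), $C(N)$ is typable. Conclude by (F2). ∎

## 3. The term $T$

Say that a closed term $M$ *represents* a relation $R\subseteq W\times W$ if
$$|M|=\{[\alpha]::\beta\mid(\alpha,\beta)\in R\}.$$
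In that case $\Gamma\vdash M[L]:\beta$ holds iff $\Gamma\vdash L:\alpha$ for some $\alpha$ with $(\alpha,\beta)\in R$.

The typing rules give the following.

- $I$ represents the identity relation.
- $F=\lambda xw.\,w[x[\,]]$ represents $R_0=\{(\,[\,]::\gamma,\ \ [[\gamma]::\delta]::\delta\,)\mid\gamma,\delta\in W\}$.
- If $M$ represents $R$, then $\lambda xy.\,M[xy]$ represents $R^{+}=\{(a::\alpha,\ a::\beta)\mid(\alpha,\beta)\in R,\ a\text{ any finite multiset of types}\}$.

Put
$$R_{n+1}=R_n^{+},\qquad \Phi=\lambda t.\,(F+\lambda xy.\,t[xy]),\qquad T_m=\Phi^m0.$$
Thus $T=\Theta\Phi$. By (F1), $T_m$ represents $\bigcup_{n<m}R_n$. By (F4), $T$ represents $\bigcup_nR_n$. We need two properties of these relations, both immediate from the definition.

**(R1)** If $(\alpha,\beta)\in R_n$, then $\alpha_i=\beta_i$ for all $i<n$, while $\alpha_n=[\,]$ and $\beta_n\ne[\,]$.

**(R2)** If $\alpha_n=[\,]$, then $(\alpha,\beta)\in R_n$ for some $\beta$.

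**Proposition 4.** $I\sqsubseteq T$, and $I+T\equiv T$.

*Proof.* We apply Lemma 3. The term $T$ is typable, which deals with the empty list of bags.

Suppose $IB_0B_1\cdots B_k$ is typable. The derivation gives $I$ a type $[\alpha]::\alpha$. It gives the bags $B_0,B_1,\dots,B_k$ the multisets $[\alpha],\alpha_0,\dots,\alpha_{k-1}$ respectively.

Choose $n\ge k$ with $\alpha_n=[\,]$, and choose $\beta$ by (R2). Then $[\alpha]::\beta\in|T|$, and $\beta_i=\alpha_i$ for $i<k$ by (R1). The same derivations for the bags therefore type $TB_0B_1\cdots B_k$.

So $I\sqsubseteq T$. It follows that $T\sqsubseteq I+T\sqsubseteq T+T\doteq T$. ∎

**Lemma 5 (nilpotence).** The term $T_m[T_m[\cdots T_m[x]\cdots]]$, with $2^m$ copies of $T_m$, is not typable.

*Proof.* A typing would give a sequence of $2^m+1$ types in which each consecutive pair lies in $\bigcup_{n<m}R_n$. Associate with a type $\alpha$ the word $e_0\cdots e_{m-1}\in\{0,1\}^m$, where $e_i=1$ iff $\alpha_i\neq[\,]$. By (R1), these words increase strictly in lexicographic order along the sequence. But there are only $2^m$ words. ∎

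## 4. Selectors

A *selector* for $X\subseteq W$ is a closed term $P$ representing $\{(\alpha,\alpha)\mid\alpha\in X\}$. The typings of $P[L]$ are then exactly the typings of $L$ whose type lies in $X$.

For $X\subseteq W$, define
$$\begin{aligned}
\bigcirc X&=\{a::\beta\mid\beta\in X\},\\
\Diamond X&=\{a::\beta\mid\text{some element of }a\text{ is in }X\},\\
\Box X&=\{a::\beta\mid\text{every element of }a\text{ is in }X\}.
\end{aligned}$$

**Lemma 6.** Every set given by an expression built from $W$ using Boolean operations, $\bigcirc$ and $\Diamond$ has a selector. So does the union of any computable sequence $(X_n)$ of such expressions.

*Proof.* The complement of $\bigcirc X$ is $\bigcirc(W\setminus X)$, and the complement of $\Diamond X$ is $\Box(W\setminus X)$. We can therefore eliminate complements effectively, leaving the seven constructors in the table below. If $P$ and $Q$ are selectors for $X$ and $Y$, the typing rules give these selectors.

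| Set | Selector |
|---|---|
| $W$ | $I$ |
| $\emptyset$ | $0$ |
| $X\cup Y$ | $P+Q$ |
| $X\cap Y$ | $\lambda x.\,P[Q[x]]$ |
| $\bigcirc X$ | $\lambda xy.\,P[xy]$ |
| $\Diamond X$ | $\lambda xy.\,x[P[y];y^!]$ |
| $\Box X$ | $\lambda xy.\,x[\,;(P[y])^!]$ |

This proves the first assertion.

Abstracting $P$ and $Q$ in the table gives seven fixed closed terms $\vec C$. From $n$ we can compute a closed pure λ-term $A_n$ such that $A_n\vec C$ reduces to a selector for $X_n$. By λ-definability of computable functions and Kleene's enumerator [1, §§6.3, 8.1], there is a closed pure λ-term $A$ with $A\,\underline n=_\beta A_n$ for every Church numeral $\underline n$. Put
$$\Psi=\lambda fn.\,\big(A\,n\,\vec C+f(\mathrm{succ}\,n)\big).$$
By induction on $m$, we have $(\Psi^m0)\,\underline k\doteq\sum_{k\le n<k+m}A_n\vec C$ for all $k$. By (F4), $\Theta\,\Psi\,\underline0$ is a selector for $\bigcup_nX_n$. ∎

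Now put
$$E_n=\bigcirc^n\Diamond W=\{\alpha\mid\alpha_n\ne[\,]\},\qquad Z_n=\bigcirc E_n\setminus\Diamond E_n,\qquad Z=\bigcup_nZ_n.$$
A type $[\alpha]::\beta$ lies in $Z_n$ iff $\alpha_n=[\,]$ and $\beta_n\ne[\,]$. Together with (R1), this gives
$$|I|\cap Z=\emptyset,\qquad|T_m|\subseteq\bigcup_{n<m}Z_n,\qquad|T|\subseteq Z.\tag{1}$$

**Lemma 7 (definable disjointness).** For each $m$ there are closed terms $G_m,H_m$ with
$$G_m+H_m\doteq I,\qquad G_m[I]\doteq0,\qquad H_m[T_m]\doteq0.$$

*Proof.* Let $G_m$ be a selector for $\bigcup_{n<m}Z_n$, and let $H_m$ be a selector for its complement. Apply (1). ∎

The next lemma gives a finite configuration of terms. It is what lets us prove (a) without assuming anything about how the model interprets recursion.

**Lemma 8.** Let $L=\lambda x.\,x[I]$. There are closed terms $M_1,M_2,L_1,L_2$ such that
$$M_1+M_2\doteq T,\qquad L_1+L_2\doteq\lambda x.\,x[T],$$
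$$L[M_2]\doteq0,\qquad L_2[I]\doteq0,\qquad L_1[M_1]\doteq0.$$

*Proof.* We split $Z\cup\Diamond Z$ by comparing least witnesses, as in the classical reduction theorem for recursively enumerable sets. Put
$$X=\bigcup_n\Big(\Diamond Z_n\setminus\bigcup_{k<n}Z_k\Big),\qquad
Y=\bigcup_n\Big(Z_n\setminus\bigcup_{k\le n}\Diamond Z_k\Big).$$
For a type $\xi$, let $i$ be least with $\xi\in\Diamond Z_i$, and let $j$ be least with $\xi\in Z_j$. Each is $\infty$ if no such index exists. Then $\xi\in X$ iff $i$ is finite and $i\le j$, while $\xi\in Y$ iff $j<i$. Since $\Diamond Z=\bigcup_n\Diamond Z_n$, we obtain
$$X\cap Y=\emptyset,\qquad X\cup Y=Z\cup\Diamond Z,\qquad X\subseteq\Diamond Z,\qquad Y\subseteq Z.$$

By Lemma 6, take selectors $P$ for $X$ and $Q$ for $Y$. Define
$$M_1=Q[T],\qquad M_2=P[T],\qquad L_1=\lambda x.\,(P[x])[T],\qquad L_2=\lambda x.\,(Q[x])[T].$$
We check the five equations using (1).

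1. Since $|T|\subseteq Z\subseteq X\cup Y$, we have $M_1+M_2\doteq T$.

2. In a typing of $x[T]$, the type of $x$ is $[\tau]::\gamma$ with $\tau\in|T|\subseteq Z$. This type lies in $\Diamond Z\subseteq X\cup Y$. Hence $L_1+L_2\doteq\lambda x.\,x[T]$.

3. We have $L[M_2]\doteq(P[T])[I]$. A typing of this term requires a type $[\iota]::\gamma\in X$ with $\iota\in|I|$. Since $X\subseteq\Diamond Z$, this forces $\iota\in|I|\cap Z$, which is empty.

4. We have $L_2[I]\doteq(Q[I])[T]$, and $|Q[I]|=|I|\cap Y=\emptyset$.

5. We have $L_1[M_1]\doteq(P[Q[T]])[T]$, and $|P[Q[T]]|\subseteq X\cap Y=\emptyset$. ∎

## 5. Proof of Theorem 1

Proposition 4 gives $I+T\equiv T$. Since $\doteq$ implies $\equiv$, every fully abstract model satisfies (H). Such a model is nontrivial because $I\not\equiv0$.

Fix a nontrivial ordered model $D$ satisfying (H). For $x,y\in D$, define
$$\bot=[\![0]\!],\qquad x\oplus y=[\![\lambda uv.\,u+v]\!]\cdot x\cdot y,\qquad x\bullet y=[\![\lambda uv.\,u[v]]\!]\cdot x\cdot y.$$
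Both operations are monotone, and both are Scott-continuous if $\cdot$ is. By (H),
$$[\![M+N]\!]=[\![M]\!]\oplus[\![N]\!],\qquad[\![M[N]]\!]=[\![M]\!]\bullet[\![N]\!].$$

We first show that the expected laws hold for all elements of $D$, whether or not they are definable.

**Lemma 9.**

1. Let $p,q$ be built from variables $x_1,\dots,x_n$ and closed terms by ordinary application. If $p\doteq q$, then $p$ and $q$ define the same function $D^n\to D$.
2. $x\oplus y$ is the join $x\vee y$.
3. The operation $\bullet$ preserves binary joins in each argument, and $[\![I]\!]\bullet x=x$.
4. $\bot\ne[\![I]\!]\le[\![T]\!]$.

*Proof.* (1) Apply bracket abstraction with $K$ and $S$, treating the closed terms as constants. This gives a closed term $p^*$ that is β-convertible to $\lambda\vec x.p$. By the laws for $K$ and $S$, the element $[\![p^*]\!]\cdot d_1\cdots d_n$ is the value of $p$ at $\vec d$. Do the same for $q$. Then $p^*\doteq q^*$ by (F1), so $[\![p^*]\!]=[\![q^*]\!]$ by (H).

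(2) We have $u+0\doteq0+u\doteq u+u\doteq u$. By part 1,
$$x\oplus\bot=\bot\oplus x=x\oplus x=x.$$
Monotonicity gives $x,y\le x\oplus y$. If $x,y\le z$, it also gives $x\oplus y\le z\oplus z=z$.

(3) Apply part 1 to the equations
$$(u+v)[w]\doteq u[w]+v[w],\qquad u[v+w]\doteq u[v]+u[w],\qquad I[u]\doteq u,$$
writing sums and linear applications by means of $\lambda uv.\,u+v$ and $\lambda uv.\,u[v]$.

(4) By part 1, $[\![I]\!]\cdot x=x$ and $\bot\cdot x=\bot$ for all $x$. So $[\![I]\!]=\bot$ would make $D$ trivial. The inequality follows from (H) and part 2. ∎

### Part (a)

Take the terms of Lemma 8. By Lemma 9,
$$[\![I]\!]\le[\![T]\!]=[\![M_1]\!]\vee[\![M_2]\!].$$
With $J=\lambda tx.\,x[t]$, we also have
$$[\![L]\!]=[\![J]\!]\cdot[\![I]\!]\le[\![J]\!]\cdot[\![T]\!]=[\![L_1]\!]\vee[\![L_2]\!].$$

Suppose $D$ is distributive. Then
$$[\![I]\!]=m_1\vee m_2,\qquad[\![L]\!]=l_1\vee l_2$$
for some $m_i\le[\![M_i]\!]$ and $l_i\le[\![L_i]\!]$. In particular $m_1\le[\![I]\!]$. Since $L[I]\doteq I$, Lemma 9(3) and Lemma 8 give
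$$\begin{aligned}
[\![I]\!]=[\![L]\!]\bullet[\![I]\!]
&=(l_1\bullet m_1)\vee(l_2\bullet m_1)\vee([\![L]\!]\bullet m_2)\\
&\le[\![L_1[M_1]]\!]\vee[\![L_2[I]]\!]\vee[\![L[M_2]]\!]\\
&=\bot.
\end{aligned}$$
This contradicts Lemma 9(4).

### Part (b)

From now on, $D$ is a least-fixed-point model. It has finite joins and directed joins, so it is a complete lattice. By Kleene's fixed-point theorem, $[\![T]\!]$ is the join of the increasing sequence $[\![T_m]\!]$.

Suppose $x\le[\![I]\!]$ and $x\le[\![T_m]\!]$. By Lemmas 7 and 9,
$$x=[\![I]\!]\bullet x=([\![G_m]\!]\bullet x)\vee([\![H_m]\!]\bullet x)\le[\![G_m[I]]\!]\vee[\![H_m[T_m]]\!]=\bot.$$
So $[\![I]\!]\wedge[\![T_m]\!]=\bot$ for every $m$. On the other hand,
$$[\![I]\!]\wedge\bigvee_m[\![T_m]\!]=[\![I]\!]\wedge[\![T]\!]=[\![I]\!]\ne\bot.$$
Thus $D$ is not meet-continuous.

### Part (c)

Let $k\in D$ be compact. We have
$$k=[\![I]\!]\bullet k\le[\![T]\!]\bullet k=\bigvee_m\big([\![T_m]\!]\bullet k\big).$$
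By compactness there is an $m$ such that $k\le f(k)$, where $f(x)=[\![T_m]\!]\bullet x$. Since $f$ is monotone, $k\le f^{2^m}(k)$. By Lemma 5 and Lemma 9(1), the function $f^{2^m}$ is constantly $\bot$. Hence $k=\bot$.

This completes the proof of Theorem 1. ∎

**Remark.** The impossibility of full abstraction does not depend on allowing sums in source terms, a point raised in [2]. Let $\Omega=(\lambda x.xx)(\lambda x.xx)$. Define a translation $M\mapsto M^\circ$ by recursively replacing $0$ with $\Omega$, and $M+N$ with
$$\big(\lambda b.\,(b\,I\,I)[\,b\,M\,N;\Omega^!\,]\big)\,[\,K,\ \lambda xy.y\,;\Omega^!\,]\qquad(b\text{ fresh}).$$
By (F1) and (F2), $M^\circ\doteq M$. The translation fixes pure λ-terms and commutes with ordinary application. So a fully abstract ordered model of the sum-free syntax, with $[\![\Omega]\!]$ least, satisfies (H) under the interpretation $M\mapsto[\![M^\circ]\!]$. Theorem 1 then applies to it.

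## 6. Proof of Theorem 2

Both models come from standard completion methods.

### A fully abstract least-fixed-point model

Let $\mathcal P$ consist of all unions of sets $|M|$ with $M$ closed. For $X,Y\in\mathcal P$, put
$$X\cdot Y=\{\beta\mid a::\beta\in X\text{ for some multiset }a\text{ of elements of }Y\}.$$
This operation preserves directed unions, and $|MN|=|M|\cdot|N|$. Because the calculus has finite sums, every member of $\mathcal P$ is a directed union of sets $|M|$. It follows that $\mathcal P$ is closed under $\cdot$. By (F1) and (F4), it also follows that $\mathcal P$ satisfies the laws for $K$ and $S$, together with
$$X\cup Y=|\lambda uv.\,u+v|\cdot X\cdot Y,\qquad|\Theta|\cdot X=\bigcup_mX^m\emptyset.\tag{2}$$

Define a preorder on $\mathcal P$ by
$$X\preceq Y\quad\text{iff}\quad\text{for all }U\in\mathcal P,\ \ U\cdot X\ne\emptyset\text{ implies }U\cdot Y\ne\emptyset.$$
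It contains inclusion. For $U,V\in\mathcal P$, combinatory completeness shows that the maps $X\mapsto U\cdot(X\cdot V)$ and $X\mapsto U\cdot(V\cdot X)$ have the form $X\mapsto U'\cdot X$ with $U'\in\mathcal P$. So application is monotone for $\preceq$. By (2), so is binary union.

Let $q:\mathcal P\to D$ be the quotient map onto the poset associated with $\preceq$, and put $[\![M]\!]=q(|M|)$. This is an ordered model.

*Joins.* Suppose $X_i\preceq Y$ for all $i$. Then every finite union of the $X_i$ is $\preceq Y$. Nonemptiness of $U\cdot\bigcup_iX_i$ is witnessed by a finite subunion, so $\bigcup_iX_i\preceq Y$. Thus $D$ is a complete lattice, and $q$ sends unions to joins.

*Continuity.* Let $(q(X_i))_i$ be a directed family. The finite unions of the $X_i$ are directed under inclusion, and each of them is $\preceq$ some $X_i$. Application in $\mathcal P$ preserves directed unions, so application in $D$ preserves the join of $(q(X_i))_i$ in each argument. Hence it is Scott-continuous. By (2), $[\![\Theta]\!]$ computes least fixed points.

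*Full abstraction.* Each $U\in\mathcal P$ is a union of sets $|A|$ with $A$ closed. By (F2), $|M|\preceq|N|$ therefore holds iff, for every closed $A$, convergence of $AM$ implies convergence of $AN$.

This condition follows from $M\sqsubseteq N$. Conversely, it implies $M\sqsubseteq N$: given a context $C$ with free variables $\vec z$, take $A=\lambda x\vec z.\,C(x)$ with $x$ fresh. Hence $[\![M]\!]\le[\![N]\!]$ iff $M\sqsubseteq N$.

### A fully abstract algebraic model

The closed terms modulo $\equiv$, ordered by $\sqsubseteq$, form a join-semilattice with join $+$ and least element $0$. Its ideals, that is, its nonempty directed lower sets, form an algebraic lattice.

Let $[\![M]\!]$ be the principal ideal of $M$. For ideals $X,Y$, let $X\cdot Y$ be the downward closure of $\{MN\mid M\in X,\ N\in Y\}$. This is an ideal, and the operation preserves directed unions. The law for $K$ holds because ideals are nonempty. The law for $S$ holds because they are directed. Finally, $[\![MN]\!]=[\![M]\!]\cdot[\![N]\!]$, and $[\![M]\!]\subseteq[\![N]\!]$ iff $M\sqsubseteq N$. ∎

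By Theorem 1, the first model is neither distributive nor continuous and has no nontrivial compact element. The second is not distributive and does not interpret $\Theta$ by least fixed points.
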